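\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{On the Number of Homogeneous Constant-Sum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic behaviour of the number of homogeneous constant-sum
games, the weighted majority games introduced by von Neumann and Morgenstern in
1944. The number $h_n$ of such games with $n$ players and no dummies satisfies
\[
 h_n=C\mu^n+O(\nu^n),
\]
where $C>0$, $\nu<\mu$ and $7/3\le\mu\le3$. Moreover, the generating function of
$h_n$ is meromorphic in the whole unit disc. In contrast, the number of all
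homogeneous games is known to grow factorially.
\end{abstract}

\section{Introduction and Game-Theoretic Motivation}

We write $[n]=\{1,\dots,n\}$ and $z_+=\max(z,0)$. Given weights $w_1,\dots,w_n$
and a set $X\subseteq[n]$, we let $w(X)=\sum_{i\in X}w_i$. The translate of a set
$S$ by a number $w$ is denoted by $S+w$, and a \emph{progression} is a finite
arithmetic progression.

Our aim is to count homogeneous constant-sum games asymptotically. We show that
their number $h_n$ has the form
\[
 h_n=C\mu^n+O(\nu^n),\qquad \nu<\mu,
\]
and that this is the first term of an expansion whose error can be made smaller
than $\theta^n$ for any $\theta>1$.

\subsection{Homogeneous Games}

A \emph{simple game} with $n$ players is a family of subsets of $[n]$, called
\emph{winning coalitions}, which is closed under taking supersets and contains
$[n]$ but not $\emptyset$. The other subsets are \emph{losing}. A \emph{dummy}
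is a player who belongs to no minimal winning coalition, or equivalently, who
never turns a losing coalition into a winning one. Games that differ by a
relabelling of the players are considered equal.

A game is \emph{homogeneous} if there are weights $w_i\ge0$ and a quota $q>0$
such that $X$ wins if and only if $w(X)\ge q$, and every minimal winning
coalition has weight exactly~$q$. The structure of these games was described by
Ostmann~\cite{Ostmann} and Rosenm\"uller~\cite{Rosenmuller}.
Sudh\"olter~\cite{Sud89} found a recurrence for their number, and Krohn and
Sudh\"olter~\cite{KS} tabulated it. Recently, Joris~\cite{Joris} has solved the
recurrence: the homogeneous games with $n$ players and no dummies are counted by
the Fishburn number $f_n$, where
\[
 \sum_{n\ge0}f_nx^n=\sum_{n\ge0}\prod_{k=1}^n\left(1-(1-x)^k\right).
\]
By a theorem of Zagier~\cite{Zagier}, $f_n$ is asymptotic to a constant multiple
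of $n!\,\sqrt n\,(6/\pi^2)^n$.

\subsection{Constant-Sum Games}

A simple game is \emph{constant-sum}, or \emph{self-dual}, if for every $X$
exactly one of $X$ and $[n]\setminus X$ wins. It was in this setting that von
Neumann and Morgenstern~\cite[\S50.2]{NM} introduced homogeneity. Let $h_n$ be
the number of homogeneous constant-sum games with $n$ players and no dummies. The
sequence $(h_n)_{n\ge1}$ begins
\[
 1,\ 0,\ 1,\ 1,\ 4,\ 8,\ 23,\ \dots
\]

The enumeration of these games was taken up by Isbell. In~\cite{Isbell56} he
described a family of $2^{n-4}$ of them for each $n\ge4$. In~\cite{Isbell59} he
gave a recursive method for listing them all, which also produces objects that
must be tested and discarded. Their construction was studied further by
Sudh\"olter~\cite{Sud86}. The enumeration in~\cite{Sud89,Joris} does not separate
the constant-sum games from the others, and gives only the factorial bound
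$h_n\le f_n$. As far as we know, the order of growth of $h_n$ has remained
undetermined, and no exponential upper bound has been available.

We need the following classical normal form (see~\cite{NM,Isbell56,Peleg}). Its
proof is short, so we include it.

\begin{fact}\label{fact-normal}
A homogeneous constant-sum game without dummies has a unique homogeneous
representation with $w([n])=2q-1$. Its weights are positive integers, and the
smallest of them is~$1$.
\end{fact}

\begin{proof}
For a player $i$, choose a minimal winning coalition $X\ni i$. The coalition
$([n]\setminus X)\cup\{i\}$ wins and $[n]\setminus X$ loses, so there is a
minimal winning coalition $Y$ with $X\cap Y=\{i\}$. Put
$R_i=[n]\setminus(X\cup Y)$. These choices do not depend on the weights.

In any homogeneous representation we have $w(X)=w(Y)=q$, and hence
$w_i=\delta+w(R_i)$ with $\delta=2q-w([n])$. Since $[n]\setminus X$ loses,
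$\delta$ is positive, and we may rescale to get $\delta=1$. All players of $R_i$
are lighter than $i$. The equations $w_i=1+w(R_i)$ therefore determine the
weights successively, as positive integers, starting with~$1$.
\end{proof}

\section{The Results}

Let $H(x)=\sum_{n\ge1}h_nx^n$. Our main theorem describes the singularities of
this series.

\begin{theorem}\label{thm-main}
The series $H(x)$ extends to a meromorphic function in the disc $|x|<1$. It has a
unique pole of smallest modulus, which is simple and lies at a positive real
point $1/\mu$. There are constants $C>0$ and $0<\nu<\mu$ such that
\[
 h_n=C\mu^n+O(\nu^n).
\]
\end{theorem}

\begin{theorem}\label{thm-bounds}
We have $h_n\le3^{n-1}$ for every $n\ge1$, and $7/3\le\mu\le3$.
\end{theorem}

By subtracting the principal parts of $H$ at its poles in $|x|\le1/\theta$, we
obtain for every $\theta>1$ a finite expansion
\[
 h_n=C\mu^n+\sum_jP_j(n)\mu_j^n+O(\theta^n),
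\]
with polynomials $P_j$ and $|\mu_j|<\mu$. If dummies are allowed, the number of
games is $h_1+\dots+h_n\sim C\mu^{n+1}/(\mu-1)$.

We have no closed form for $\mu$. The proof identifies $1/\mu$ as the smallest
positive zero of a finite determinant, from which $\mu$ can be computed to any
accuracy. Theorem~\ref{thm-bounds}, proved in Section~\ref{sec-bounds}, records
the bounds that we have verified by hand.

\subsection{A Tree of Weight Sequences}

We add the players in order of increasing weight, and keep track of the quotas
for which both the game and its dual are homogeneous. Recursive constructions of
homogeneous games are found in~\cite{Isbell59,Rosenmuller,Sud86}, and the next
lemma is a two-sided version of the usual recursive test of homogeneity.

For positive integers $w_1\le\dots\le w_n$, put $L_k=1+w([k])$ and $S_0=\{0,1\}$,
and define
\begin{equation}\label{eq-rec}
 S_k=\{0,L_k\}\cup\bigl(S_{k-1}\cap(S_{k-1}+w_k)\bigr).
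\end{equation}
The points of $S_k$ other than $0$ and $L_k$ are its \emph{inner points}. They
all lie between $w_k$ and $L_{k-1}$. Call an integer $a\ge0$ \emph{$k$-exact} if
every inclusion-minimal subset of $[k]$ of weight at least $a$ has weight
exactly~$a$. Thus $0$ is $k$-exact, and so, vacuously, is every $a\ge L_k$.

\begin{lemma}\label{lem-exact}
An integer $a\in[0,L_k]$ belongs to $S_k$ if and only if both $a$ and $L_k-a$ are
$k$-exact. In particular, $S_k$ is symmetric under $a\mapsto L_k-a$.
\end{lemma}

\begin{proof}
We use induction on $k$, the cases $k=0$ and $a\in\{0,L_k\}$ being clear. Let
$0<a<L_k$, and consider the minimal subsets of $[k]$ of weight at least~$a$.
Those avoiding $k$ are the minimal subsets of $[k-1]$ of weight at least~$a$. If
$a\le w_k$, the only one containing $k$ is~$\{k\}$. If $a>w_k$, those containing
$k$ are the sets $Y\cup\{k\}$, where $Y\subseteq[k-1]$ is minimal of weight at
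least $a-w_k$. Here we use that $w_k$ is the largest weight.

Hence $a$ is $k$-exact if and only if $a\ge w_k$ and both $a$ and $a-w_k$ are
$(k-1)$-exact. Applying this also to $L_k-a$, we see that $a$ and $L_k-a$ are
both $k$-exact precisely when $w_k\le a\le L_{k-1}$ and the numbers
\[
 a,\qquad L_{k-1}-a,\qquad a-w_k,\qquad L_{k-1}-(a-w_k)
\]
are $(k-1)$-exact. By induction, this means that $a$ and $a-w_k$ lie
in~$S_{k-1}$.
\end{proof}

A \emph{node} of length $n$ is a sequence $(w_1,\dots,w_n)$ with $w_1=1$ such
that, for $2\le k\le n$, the number $w_k$ is a difference of two points of
$S_{k-1}$ and satisfies $w_{k-1}\le w_k<L_{k-1}$. The nodes form a tree with root
$(1)$, in which a child is obtained by appending one weight. We call $S_n$ the
\emph{set} of the node, and $|S_n|$ its \emph{size}. The size is always at
least~$3$. A node is \emph{balanced} if its size is odd, that is, if
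$L_n/2\in S_n$. For example, $(1,1,1,2)$ is balanced, with the set
$\{0,2,3,4,6\}$.

\begin{proposition}\label{pro-tree}
The number of balanced nodes of length $n$ is~$h_n$.
\end{proposition}

\begin{proof}
Take a game counted by $h_n$, with the weights of Fact~\ref{fact-normal} in
nondecreasing order. Then $q=L_n/2$, and $q\in S_n$ by Lemma~\ref{lem-exact}.
Choose a minimal winning coalition $X$ containing player~$1$, and let
$a_k=w(X\cap[k])$. Then $a_n=q$, and $0<a_k<L_k$ for $k\ge1$. If $a_k\in S_k$
with $k\ge2$, then $a_k$ and $a_k-w_k$ lie in $S_{k-1}$, and one of them is
$a_{k-1}$. By downward induction, each $w_k$ with $k\ge2$ is a difference of two
points of $S_{k-1}$, one of which is inner. Hence $w_k<L_{k-1}$, and the weights
form a balanced node.

Conversely, a balanced node with the quota $q=L_n/2$ defines a constant-sum game
with $w([n])=2q-1$, which is homogeneous by Lemma~\ref{lem-exact}. If $a$ is an
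inner point of $S_k$ and $k\ge2$, then $a$ or $a-w_k$ is an inner point of
$S_{k-1}$, because $w_k<L_{k-1}$. It follows by induction that some coalition $X$
containing player~$1$ has weight~$q$. No member of $X$ is a dummy, and neither is
any other player, since that player can replace player~$1$ in~$X$. By the
uniqueness in Fact~\ref{fact-normal}, the two constructions are mutually inverse.
\end{proof}

For a finite set $S$ and a number $w>0$, let
\[
 p(w)=|S\cap(S+w)|,\qquad d(w)=|S|-p(w).
\]
The set $S$ splits into $d(w)$ maximal progressions of difference $w$, which we
call \emph{$w$-chains}. By~\eqref{eq-rec}, appending $w$ to a node with the set
$S$ gives a child with $p(w)$ inner points, whose size is
\begin{equation}\label{eq-size}
 |S|+2-d(w).
\end{equation}
The size can therefore increase only when $S$ is a progression, and then only by
one.

Two kinds of nodes have a special role. A node has \emph{type $A_t$}, where
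$t\ge2$, if its set is $\{0,c,\dots,tc\}$ for some~$c$. Its last weight is at
most $c$, so the weights that may be appended are $c,2c,\dots,(t-1)c$. The weight
$c$ gives a child of type~$A_{t+1}$. For $2\le a\le t-1$, the weight $ac$ gives
the set
\begin{equation}\label{eq-child}
 c\cdot\bigl(\{0\}\cup\{a,a+1,\dots,t\}\cup\{t+a\}\bigr),
\end{equation}
which is not a progression. Up to scaling, the subtree below such a node depends
only on~$t$. The root has type~$A_2$.

Any other node of size at most $4$ has a set $\{0,a,a+b,2a+b\}$ with $a\ne b$. It
has \emph{type $B^+$} if $b$ is at least its last weight, and \emph{type $B^-$}
otherwise. Appending $a$ gives the consecutive gaps $a,a+b,a$, and appending
$a+b$ gives the gaps $a+b,a,a+b$. The only other possible weight is $b$. It is
allowed just for type $B^+$, and gives the set $\{0,a+b,2a+2b\}$. The types of
the children are thus
\begin{equation}\label{eq-B}
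 B^-\to B^+,\,B^-\qquad\text{and}\qquad B^+\to B^+,\,B^-,\,A_2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm-main}}

By a \emph{path} we mean a path leading away from the root, and its length is its
number of steps. We show that very few paths avoid the nodes of types $B^\pm$ and
$A_t$ with $t$ small. This reduces the problem to a finite linear system.

We start with two lemmas on differences. The first is an elementary inequality of
rearrangement type, in the spirit of~\cite[Chapter~X]{HLP}.

\begin{lemma}\label{lem-diff}
If $|S|=s$ and $0\le j\le s$, then
\[
 \sum_{w>0}\bigl(p(w)-j\bigr)_+\le\binom{s-j}{2},
\]
with equality when $S$ is a progression. In particular, for $1\le D<s$ there are
at most $D^2$ values of $w$ with $d(w)\le D$.
\end{lemma}

\begin{proof}
For each $w$, list the pairs of points of $S$ at distance $w$ from left to right,
and discard the first $j$ of them. The remaining pairs avoid the $j$ smallest
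points of $S$, and different values of $w$ give different pairs. This proves the
inequality. For a progression, the nonzero values of $p(w)$ are $1,\dots,s-1$,
which gives equality. For the last claim, take $j=s-D-1$ and note that
$\binom{D+1}2\le D^2$.
\end{proof}

\begin{lemma}\label{lem-two}
Let $S$ be the set of a node. If $|S|\ge5$ and $S$ is not a progression, then
$d(w)\ge2$ for all $w>0$, with equality for at most one~$w$.
\end{lemma}

\begin{proof}
The inequality is clear. If $d(w)=2$, then $w\in S$. Indeed, otherwise $\{0\}$
would be a whole $w$-chain, and by symmetry so would $\{\max S\}$, which forces
$|S|=2$.

Suppose that $d(w)=d(w')=2$ with $w<w'$. The two $w'$-chains must then start at
$0$ and at $w$, so
\[
 S=\{0,w',\dots,iw'\}\cup\{w,w+w',\dots,w+jw'\}
\]
for some $i$ and~$j$. The two smallest points of $S$ differ by $w$, and by
symmetry so do the two largest. The latter are therefore the ends of the two
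chains, and either $i=j$, or $i=j+1$ and $w'=2w$. If $w'=2w$, then $S$ is a
progression in both cases. So $i=j$ and $w'\ne2w$. Now every $w$-chain has
exactly two points, whence $|S|=4$, a contradiction.
\end{proof}

If a step appends the weight $w$ to a node with the set $S$, we call $d(w)$ the
\emph{cost} of the step. By~\eqref{eq-size}, a path of length $m$ from a node of
size $s$ to a node of size $s'$ has total cost $2m+s-s'$. The key observation is
that in a large set, many different weights can only be used at a high cost.

\begin{lemma}\label{lem-window}
Suppose that a path of length $\ell$ and total cost $D$ ends at a node of size
greater than $2\ell+2$. If the weights appended along the path take $k$ distinct
values, then $k(k+1)/2\le D+2$.
\end{lemma}

\begin{proof}
Let the sets along the path be $S_i,\dots,S_{i+\ell}$, and put
$\sigma=L_{i+\ell}-L_i$. By~\eqref{eq-rec}, the points of $S_{i+\ell}$ that are
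at least $L_i$ are among $L_i,\dots,L_{i+\ell}$. By symmetry, at most $\ell+1$
points of $S_{i+\ell}$ are at most~$\sigma$. Thus the set
\[
 Z=\{z\in S_{i+\ell}:\ \sigma<z<L_i\}
\]
has at least $|S_{i+\ell}|-2\ell-2\ge1$ elements.

Let $z\in Z$. We claim that for $i\le j\le i+\ell$ and every
$X\subseteq\{j+1,\dots,i+\ell\}$, the number $z-w(X)$ belongs to~$S_j$. This
holds for $j=i+\ell$. If it holds for some $j>i$, then $z-w(X)$ is an inner point
of $S_j$, because it lies strictly between $0$ and~$L_i$. So $z-w(X)$ and
$z-w(X)-w_j$ belong to $S_{j-1}$, and the claim follows by downward induction.

Hence $Z-\Sigma\subseteq S_i$, where $\Sigma$ is the set of subset sums of
$w_{i+1},\dots,w_{i+\ell}$. We have $|\Sigma|\ge1+k(k+1)/2$. Indeed, when a
number larger than $j-1$ given distinct positive numbers is adjoined to them, it
creates at least $j$ new subset sums, namely the new total, and the new total
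minus any one of the given numbers. Since $|Z-\Sigma|\ge|Z|+|\Sigma|-1$ for
nonempty finite sets of reals, we conclude that
\[
 \frac{k(k+1)}2\le|S_i|-|S_{i+\ell}|+2\ell+2=D+2.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro-large}
For every $\varepsilon>0$ there are an integer $T\ge4$ and a constant $c$ with
the following property. Any node of size $s$ is the start of at most
$c\,e^{\varepsilon(m+s)}$ paths of length $m$ whose nodes all have size greater
than~$T$.
\end{proposition}

\begin{proof}
Let $T=2\ell+2$, with $\ell\ge1$ to be chosen later, and put $M=m+s$. Cut a path
of the given kind into $\beta=\lceil m/\ell\rceil$ blocks of $\ell$ consecutive
steps, the last block possibly shorter. Call a step \emph{new} if it is the first
in its block, or if its weight differs from that of the preceding step. As the
weights are nondecreasing, the number of new steps in a block equals the number
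of distinct weights in it.

The total cost $D$ of the path is at most $2M$. By Lemma~\ref{lem-window} and the
Cauchy--Schwarz inequality, the number $\kappa$ of new steps satisfies
\[
 \kappa^2\le\beta\cdot2(D+2\beta)\le8\beta M.
\]
If $m\ge\ell$, then $\beta\le2M/\ell$, and if $m<\ell$, then $\kappa<\ell$. In
either case $\kappa\le\ell+4M/\sqrt\ell$.

Now fix $u,y\in(0,1)$. Define the \emph{mass} of a path as the product of the
factors $uy^d$ over its new steps, where $d$ is the cost of the step. At each
node there is at most one way to continue by a step that is not new. By
Lemma~\ref{lem-diff}, there are at most $d^2$ ways to continue by a step of
cost~$d$. The total mass of our paths is therefore at most
$\bigl(1+u\sum_{d\ge1}d^2y^d\bigr)^m$. Each of them has mass at least
$u^{\ell+4M/\sqrt\ell}y^{2M}$, so their number is at most
\[
 u^{-\ell}\left(y^{-2}\cdot\Bigl(1+u\sum_{d\ge1}d^2y^d\Bigr)\cdot
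 u^{-4/\sqrt\ell}\right)^{M}.
\]
Choose $y$ close to $1$, then $u$ small, and then $\ell$ large, so that each of
the three factors in the outer bracket is at most~$e^{\varepsilon/3}$.
\end{proof}

Fix $\varepsilon\in(0,\log2)$, and let $T$ be as in Proposition~\ref{pro-large}.
A node is \emph{marked} if its type belongs to
\[
 \mathcal I=\{B^-,B^+,A_2,\dots,A_T\}.
\]
An \emph{excursion} is a path that starts at a marked node and contains no other
marked node, except possibly its last one.

\begin{corollary}\label{cor-exc}
The number of excursions of length $m$ from a given marked node is at most
$P(m)e^{\varepsilon m}$, for a polynomial $P$ depending only on~$\varepsilon$.
\end{corollary}

\begin{proof}
An unmarked node of size at most $T+1$ has size at least $5$, and its set is not
a progression. By~\eqref{eq-size}, its children are no larger than the node
itself. Hence the nodes strictly between the two ends of an excursion form a
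stretch of nodes of size greater than $T+1$, followed by a stretch of nodes of
size between $5$ and $T+1$. Either stretch may be empty, and there are at most
$m+1$ choices for their lengths.

Every node of the excursion has size at most $T+1+m$, and so has at most
$(T+1+m)^2$ children. This bounds the number of choices for the first node of
each stretch, and for the last node of the excursion. The first stretch starts at
a node of size $T+2$, so it can be completed in $O(e^{\varepsilon m})$ ways by
Proposition~\ref{pro-large}. Within the second stretch, at most $T$ steps
decrease the size, and the other steps are forced by Lemma~\ref{lem-two}. This
stretch can thus be completed in at most $(m+1)^T(T+1)^{2T}$ ways.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $i,j\in\mathcal I$, we consider the following generating functions of paths
starting at a node of type $i$, with $x$ marking the length:
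\begin{itemize}
\item $H_i(x)$ counts the paths that end at a balanced node;
\item $b_i(x)$ counts those among them that contain no marked node after the
first;
\item $K_{ij}(x)$ counts the excursions of positive length that end at a node of
type~$j$.
\end{itemize}
By scaling and by~\eqref{eq-B}, these series do not depend on the choice of the
starting node. Splitting a path at its second marked node gives
$H_i=b_i+\sum_jK_{ij}H_j$. With Proposition~\ref{pro-tree}, this yields
\begin{equation}\label{eq-system}
 H(x)=x\,\bigl((I-K(x))^{-1}b(x)\bigr)_{A_2}.
\end{equation}
By Corollary~\ref{cor-exc}, the entries of $K$ and $b$ are analytic for
$|x|<e^{-\varepsilon}$. As $K(0)=0$, Cramer's rule shows that $H$ is meromorphic
in this disc. Since $\varepsilon$ may be arbitrarily small, $H$ is meromorphic
for $|x|<1$.

To locate the dominant pole, we use Perron--Frobenius
theory~\cite[Section~8.4]{HJ} in the standard way (compare~\cite[Chapter~V]{FS}).
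The set~\eqref{eq-child} with $a=t-1\ge2$ belongs to a node of type $B^-$, so
single steps lead around the cycle
\[
 A_2\to A_3\to\dots\to A_T\to B^-\to B^+\to A_2.
\]
Thus $K(x)$ is nonnegative and irreducible for $0<x\le1/2$. Its spectral radius
$\rho(x)$ is a simple eigenvalue, with positive left and right eigenvectors $\xi$
and~$\eta$. Therefore $\rho$ is analytic, and
\[
 \rho'(x)=\frac{\xi K'(x)\eta}{\xi\eta}>0.
\]
Also $\rho(x)\to0$ as $x\to0$. By~\eqref{eq-B}, the four entries of $K(x)$
indexed by $B^\pm$ are all equal to $x$, so $\rho(1/2)>1$. Hence there is a
unique $x_0\in(0,1/2)$ with $\rho(x_0)=1$.

Suppose that $|x|\le x_0$ and that $I-K(x)$ is singular. The entries of $K(x)$
are bounded in modulus by those of the irreducible matrix $K(x_0)$, which has
spectral radius~$1$, and $K(x)$ has the eigenvalue~$1$. In this situation,
Wielandt's theorem~\cite[Theorem~8.4.5]{HJ} states that
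$K(x)=UK(x_0)U^{-1}$ for a diagonal unitary matrix~$U$. Comparing the diagonal
entries indexed by $B^+$, we get $x=x_0$.

Near $x_0$, the matrix $(I-K(x))^{-1}$ is the sum of $\Pi(x)/(1-\rho(x))$ and an
analytic matrix, where $\Pi(x)$ is the spectral projection belonging to
$\rho(x)$. The entries of $\Pi(x_0)$ are positive, those of $b(x_0)$ are
nonnegative, and $b_{A_2}=1$. By~\eqref{eq-system}, $H$ has a simple pole at
$x_0$ and no other pole in $|x|\le x_0$. The theorem follows, with
\[
 \mu=\frac1{x_0}\qquad\text{and}\qquad
 C=\frac{\bigl(\Pi(x_0)b(x_0)\bigr)_{A_2}}{\rho'(x_0)}>0.\qedhere
\]
\end{proof}

All the estimates above are effective. So $K(x)$ can be evaluated to any
precision on $[0,1/2]$, and the same is then true of~$\mu$. Moreover, by listing
the excursions of length at most $n$ and expanding~\eqref{eq-system}, one can
compute $h_n$ exactly in time $O(\theta^n)$ for any fixed $\theta>1$. This is far
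less than the time needed to list the games.

\section{Bounds on the Growth Rate}\label{sec-bounds}

We write $r(v)$ for the number of inner points of a node $v$, and $N_m(v)$ for
the number of paths of length $m$ starting at~$v$. Each of the two bounds comes
from a function on the nodes that we compare with its sum over the children.

\begin{proposition}\label{pro-upper}
Let $\varphi(v)=2$ if $v$ has type $B^-$, and $\varphi(v)=2^{r(v)}-1$ otherwise.
Then $N_m(v)\le3^m\varphi(v)$ for all $v$ and~$m$.
\end{proposition}

\begin{proof}
Suppose first that the set $S$ of $v$ is not a progression. We claim that
\begin{equation}\label{eq-super}
 \sum_{v'\text{ child of }v}\varphi(v')\le3\varphi(v).
\end{equation}
For the types $B^\pm$ this follows from~\eqref{eq-B}. Let $r=r(v)\ge3$, and put
$E_j=\sum_{w>0}(p(w)-j)_+$. The left-hand side of~\eqref{eq-super} is at most
\[
 \sum_{w>0}\left(2^{p(w)}-1\right)=E_0+\sum_{j\ge1}2^{j-1}E_j.
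\]
For a progression of size $r+2$, this expression equals $2^{r+2}-r-3$, and by
Lemma~\ref{lem-diff} each $E_j$ then takes its largest possible value. For the
set $S$, Lemma~\ref{lem-two} gives $E_r=0$ instead of $1$, and $E_{r-1}\le1$
instead of~$3$. The expression is therefore at most
\[
 2^{r+2}-r-3-2^{r-1}-2\cdot2^{r-2}\le3(2^r-1),
\]
which proves~\eqref{eq-super}.

Next let $v$ have type $A_t$, where we may assume $c=1$. To the child with the
set~\eqref{eq-child}, we may append exactly the weights $b$ with $a\le b\le t$.
The inner points of the resulting grandchild are $b$, $t+a$ and the integers in
$[a+b,t]$. For $b=t$, the grandchild has type~$B^-$. The sum of $\varphi$ over
all these grandchildren is thus at most
\[
 Y_t=\sum_{a=2}^{t-1}\sum_{b=a}^{t}\left(2^{2+(t+1-a-b)_+}-1\right)-(t-2).
\]
We have $Y_2=0$ and $Y_3=5$. For $t\ge4$, the terms with $a=2$ add up to
$2^t-t+1$. After we decrease $a$ and $b$ by one, the terms with $a\ge3$ become
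those of the double sum in $Y_{t-2}$, together with $t-2$ further terms equal
to~$3$. Hence
\[
 Y_t=Y_{t-2}+2^t+2t-7.
\]
Since $2t-7\le2^{t-3}$, induction gives $Y_t\le3(2^{t-1}-2)$. Writing
$\varphi(A_t)=2^{t-1}-1$, we may restate this as
\begin{equation}\label{eq-super2}
 \varphi(A_{t+1})+Y_t/3\le3\varphi(A_t).
\end{equation}

The proposition is clear for $m=0$, and also for $m=1$ when $v$ has type~$A_t$.
The other cases follow by induction on $m$, using~\eqref{eq-super}
or~\eqref{eq-super2}.
\end{proof}

\begin{proposition}\label{pro-lower}
$\mu\ge7/3$.
\end{proposition}

\begin{proof}
Say that a node has type $F$ if its set is a multiple of $\{0,2,3,4,6\}$. Define
$\psi$ by the table below, and put $\psi(v)=r(v)/2$ for all other nodes,
including those of type~$B^-$.
\[
\begin{array}{c|c|l}
 \text{type}&\psi&\text{types of some children}\\\hline
 B^+&4/3&B^+,\ B^-,\ A_2\\
 A_2&0.78&A_3\\
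 A_3&1.82&A_4,\ B^-\\
 A_4&3.25&A_5,\ F,\ B^-\\
 F&2.6&A_4,\ A_3,\ B^-\\
 A_t\ (t\ge5)&t-1&A_{t+1}
\end{array}
\]
The children listed for $F$ come from appending its three inner points. Note that
$r(v)/2\le\psi(v)\le2r(v)$ for every~$v$. We claim that
\begin{equation}\label{eq-sub}
 \sum_{v'\text{ child of }v}\psi(v')\ge\tfrac73\,\psi(v).
\end{equation}
For the first five rows, this can be read from the table. For $A_t$ with
$t\ge5$, the children~\eqref{eq-child} have $2,\dots,t-1$ inner points. The sum
is then at least $t+t(t-1)/4-1/2$, which exceeds $\frac73(t-1)$.

Now let $v$ be a node not covered by the table, with the set $S$, and put
$L=\max S$ and $r=r(v)\ge2$. Any inner point $y$ of $S$ may be appended to $v$.
The set of the resulting child contains $0$, $y$, $L$ and $L+y$, so the child has
$\psi\ge1$. If $y\le L/2$, the child is not of type $B^-$, and so it has
$\psi\ge4/3$. By the symmetry of $S$, the sum in~\eqref{eq-sub} is at least
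$\frac43\lceil r/2\rceil+\lfloor r/2\rfloor\ge\frac73\cdot\frac r2$, as claimed.

A node of length $n$ has at most $n$ inner points. By~\eqref{eq-sub}, there are
therefore at least $0.39\,(7/3)^{n-1}/n$ nodes of length~$n$. A node with one
inner point is balanced. For any other node, appending the largest inner point
gives a child of type $B^-$, and by~\eqref{eq-B} two more steps lead to a
balanced node. The number of nodes of length $n$ is thus at most $h_n+h_{n+3}$,
and the proposition follows from Theorem~\ref{thm-main}.
\end{proof}

Since $\varphi=1$ at the root, Propositions~\ref{pro-tree} and~\ref{pro-upper}
give $h_n\le3^{n-1}$, and hence $\mu\le3$. Together with
Proposition~\ref{pro-lower}, this proves Theorem~\ref{thm-bounds}.

\section{Open Problems}

Theorem~\ref{thm-main} allows the poles of $H(x)$ to accumulate at the unit
circle, but it does not show that they do. In particular, we have not excluded
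that $H(x)$ is rational, although we do not expect this.

\begin{problem}
Is the unit circle a natural boundary of $H(x)$? Is the constant $\mu$
transcendental?
\end{problem}

By Fact~\ref{fact-normal}, a homogeneous constant-sum game with quota $q$ and no
dummies may be identified with a partition of $2q-1$. This suggests counting the
games by their quota instead of their number of players. Our argument does not
apply here, since the contribution of an excursion to the total weight depends on
more than the type of its first node.

\begin{problem}
Find the asymptotic number of homogeneous constant-sum games with quota $q$ and
no dummies.
\end{problem}

\begin{thebibliography}{99}

\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
\newblock {\em Analytic Combinatorics}.
\newblock Cambridge University Press, 2009.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\newblock {\em Inequalities}.
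\newblock Cambridge University Press, second edition, 1952.

\bibitem{HJ}
R.~A. Horn and C.~R. Johnson.
\newblock {\em Matrix Analysis}.
\newblock Cambridge University Press, second edition, 2013.

\bibitem{Isbell56}
J.~R. Isbell.
\newblock A class of majority games.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 7:183--187, 1956.

\bibitem{Isbell59}
J.~R. Isbell.
\newblock On the enumeration of majority games.
\newblock {\em Math. Tables Aids Comput.}, 13:21--28, 1959.

\bibitem{Joris}
M.~Joris.
\newblock Fishburn numbers count homogeneous games.
\newblock {\em arXiv:2611.28133}, 2026.

\bibitem{KS}
I.~Krohn and P.~Sudh\"olter.
\newblock Directed and weighted majority games.
\newblock {\em Math. Methods Oper. Res.}, 42(2):189--216, 1995.

\bibitem{NM}
J.~von Neumann and O.~Morgenstern.
\newblock {\em Theory of Games and Economic Behavior}.
\newblock Princeton University Press, 1944.

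\bibitem{Ostmann}
A.~Ostmann.
\newblock On the minimal representation of homogeneous games.
\newblock {\em Internat. J. Game Theory}, 16:69--81, 1987.

\bibitem{Peleg}
B.~Peleg.
\newblock On weights of constant-sum majority games.
\newblock {\em SIAM J. Appl. Math.}, 16:527--532, 1968.

\bibitem{Rosenmuller}
J.~Rosenm\"uller.
\newblock Homogeneous games: recursive structure and computation.
\newblock {\em Math. Oper. Res.}, 12(2):309--330, 1987.

\bibitem{Sud86}
P.~Sudh\"olter.
\newblock Construction of homogeneous zero-sum games.
\newblock Working Paper 144, Institute of Mathematical Economics, Bielefeld,
1986.

\bibitem{Sud89}
P.~Sudh\"olter.
\newblock Homogeneous games as anti step functions.
\newblock {\em Internat. J. Game Theory}, 18:433--469, 1989.

\bibitem{Zagier}
D.~Zagier.
\newblock Vassiliev invariants and a strange identity related to the {D}edekind
eta-function.
\newblock {\em Topology}, 40(5):945--960, 2001.

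\end{thebibliography}

\end{document}
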